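# Interpolation for PDL with Intersection, Converse and Conjunctive Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Propositional Dynamic Logic (PDL) keeps Craig interpolation when it is extended with loops, intersection, converse, the universal program or conjunctive programs. This covers IPDL, ICPDL, the logic CPDL⁺ and every level of its tree-width hierarchy, as well as UNTC, the unary negation fragment of first-order logic with transitive closure. Interpolation holds in Lyndon's stronger form, and for inclusions between programs as well as implications between formulas. Beth definability follows. For the extensions of PDL, our interpolants have doubly exponentially many distinct subexpressions, and we show that this is unavoidable once intersection is present. Finally, we show that uniform interpolation fails in all these logics, and that interpolation over finite structures fails once loops are expressible.

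## 1 Introduction

Suppose that one program is included in another. Does some program in their common vocabulary always lie between them? For tests, this is the question of Craig interpolation. A positive answer means that the logic can express the interface between any two of its specifications, and it turns implicit definitions into explicit ones.

For PDL the question was unsettled for decades. A full proof was given in 2025 by Borzechowski et al. [3], building on Borzechowski's work of 1988. Kloibhofer, Trucco Dalmas and Venema then extended it to converse [12]. Both proofs extract interpolants from cyclic derivations, for logics that have tree models.

Intersection of programs destroys the tree model property. Figueira, Figueira and Pin [8] generalized intersection to arbitrary conjunctive queries, obtaining a logic CPDL⁺ that unifies the PDL family with several query languages for graph databases. They asked how well-behaved such a framework can be, and established bisimulation theorems and decidability. With the universal program added, the logic is equivalent to UNTC [6]. To our knowledge, interpolation was not known for any of these logics, nor even for PDL with loops or intersection.

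We prove it for the whole family, by a semantic argument that uses no proof system.

### 1.1 Summary of results

*Interpolation.* Every combination of the extensions above has Lyndon interpolation, for programs and for formulas (Theorem 1). In particular, this holds for CPDL⁺($\mathcal G$) for every class of graphs $\mathcal G$, so interpolation never requires a larger tree-width. The Craig interpolation theorems of [3, 12] are special cases.

The proof has two steps. In Section 4 we assign to each tuple of worlds one of finitely many types, in such a way that structures can be glued along tuples of equal type. In Section 5 we separate types of the left program from types of the right program by formulas in the common vocabulary. The pairs that remain unseparated determine a structure that agrees with both sides.

*Definability.* In Section 6 we derive Beth definability (Corollary 9) and Lyndon interpolation for UNTC over relations of any arity (Theorem 10).

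*Lower bounds.* In Section 7 we show that interpolants can require doubly exponential size, that they cannot be chosen uniformly, and that they need not exist over finite structures (Theorem 12).

### 1.2 Related work

Interpolation holds for the modal $\mu$-calculus [5], for unary negation first-order logic [4] and for its fixpoint extension [1]. These results do not apply here, since interpolation passes neither to fragments nor to extensions. For instance, it fails for test-free PDL [9] and for guarded negation fixpoint logic [1].

Several of our tools have precedents.

- Type elimination goes back to Pratt [16]. Benedikt, ten Cate and Vanden Boom used elimination to obtain doubly exponential interpolants in guarded negation first-order logic [2].
- Merging two models inside their product is standard in modal logic [15] and is used in [4].
- Obtaining amalgamation by recording pieces of forbidden patterns is the method of Hubička and Nešetřil [11]. Our pieces are also related to the automaton states in the decision procedures of [7, 10].
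- The lower bounds combine game trees as in [13] with counters as in [14].

## 2 Preliminaries

A *symbol* is an atomic proposition $p$ or an atomic program $a$. A *(Kripke) structure* is a nonempty set of worlds, with a set of worlds for each $p$ and a binary relation for each $a$. Structures may be infinite. A *homomorphism* is a map preserving all symbols. The *union* of two structures is obtained by taking the union of their worlds and of their interpretations of each symbol.

A finite automaton whose transitions are labelled by programs yields, by state elimination, a regular expression for the paths between any two states. When equal subexpressions are shared, this adds polynomially many subexpressions to those of the labels.

## 3 PDL and its extensions

*Syntax and semantics.* The formulas and programs of PDL are
$$\varphi ::= p \mid \neg\varphi \mid \varphi\wedge\varphi \mid \langle\pi\rangle, \qquad \pi ::= \varepsilon \mid a \mid \pi\cup\pi \mid \pi\circ\pi \mid \pi^* \mid \varphi? .$$
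Programs denote binary relations as usual, and $\langle\pi\rangle$ denotes the domain of $\pi$. We write $K\models\varphi(u)$ and $K\models\pi(u,u')$. We abbreviate $\top=\langle\varepsilon\rangle$, $\bot=\neg\top$ and $0=\bot?$. An empty union of programs is $0$.

We consider five extensions:

- the *converse* $\bar a$ of an atomic program;
- the *universal program* $\mathsf U$, which relates all pairs of worlds;
- the formula $\mathrm{loop}(\pi)$, true at $u$ when $\pi(u,u)$ holds;
- the *intersection* $\pi\cap\pi'$;
- *conjunctive programs* $C[x,y]$ [8].

In the last item, $C$ is a finite set of atoms $\pi(z,z')$ that form a connected graph on their variables, and $x,y$ are among these variables, possibly equal. The program denotes the pairs $(f(x),f(y))$ for the assignments $f$ that satisfy all atoms. Its *underlying graph* is the graph of $C$ with the edge $\{x,y\}$ added.

A *dialect* is PDL with any selection of these extensions. As in [8], conjunctive programs come together with converse, and their underlying graphs may be restricted to any class $\mathcal G$. Examples are IPDL (intersection), ICPDL (intersection and converse), CPDL⁺($\mathcal G$), and UCPDL⁺ (all conjunctive programs and $\mathsf U$). A dialect is *forward* if it has neither converse nor $\mathsf U$.

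*Interpolation.* We write $\pi\sqsubseteq\pi'$ if $\pi$ is included in $\pi'$ in every structure. An occurrence is *positive* if it lies under an even number of negations, and *negative* otherwise. An occurrence of $\bar a$ counts as an occurrence of $a$.

**Theorem 1.** *Let $\mathcal L$ be a dialect, and let $\pi_0\sqsubseteq\pi_1$ be $\mathcal L$-programs of total length $n$. There is an $\mathcal L$-program $\chi$ such that*

1. *$\pi_0\sqsubseteq\chi\sqsubseteq\pi_1$;*
2. *every symbol occurring positively (resp. negatively) in $\chi$ occurs positively (resp. negatively) in both $\pi_0$ and $\pi_1$;*
3. *$\chi$ has at most $2^{2^{O(n\log n)}}$ distinct subexpressions.*

*The same holds for valid implications between $\mathcal L$-formulas.*

The statement for formulas follows from the one for programs: if $\varphi?\sqsubseteq\chi\sqsubseteq\psi?$, then $\langle\chi\rangle$ is an interpolant for $\varphi\to\psi$.

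Interpolants are also computable, by exhaustive search. Indeed, $\pi\sqsubseteq\pi'$ holds iff $\langle\pi\circ q?\rangle\wedge\neg\langle\pi'\circ q?\rangle$ is unsatisfiable for a fresh $q$, and this is decidable [6].

*Parts.* The *parts* of a program are its subprograms and the tests $\psi?$ of its subformulas. In inductions, $\psi?$ has the length of $\psi$, and $(\psi_1\wedge\psi_2)?$ is treated as $\psi_1?\circ\psi_2?$. Every part is then of one of four kinds:

- *basic*: $a$, $\bar a$, $\varepsilon$, $\mathsf U$, $p?$ or $(\neg\psi)?$;
- a *union*;
- a *star*;
- a *product*: $\rho_1\circ\rho_2$, $\rho_1\cap\rho_2$, $\langle\rho\rangle?$, $\mathrm{loop}(\rho)?$ or $C[x,y]$.

A product is equivalent to a conjunctive program over shorter parts, called its *body*, with a *source* and a *target* variable. The first four products have the bodies
$$\{\rho_1(x,z),\rho_2(z,y)\}[x,y],\quad \{\rho_1(x,y),\rho_2(x,y)\}[x,y],\quad \{\rho(x,z)\}[x,x],\quad \{\rho(x,x)\}[x,x].$$

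## 4 Amalgamation

Fix a program of length $n$. When two structures are glued, a witness for one of its parts may cross between them many times. We define finitely many statements that describe what such a witness does on one side.

We write $\pi^-$ for the part $\pi$ read backwards, so that $\pi^-(x,y)$ means $\pi(y,x)$. This is only notation and does not require converse. We regard $(\rho_1\cup\rho_2)^-$ as the union of $\rho_1^-$ and $\rho_2^-$, and $(\rho^*)^-$ as the star of $\rho^-$. Reversing a product exchanges its source and target. In this section, "part" includes reversed parts.

The *stubs* of a part $\pi$ are the following formulas, with one free variable $x$ and with parameters $c$ ranging over worlds:

1. $x=c$ and $\pi(x,c)$;
2. if $\pi$ is a union, the stubs of its operands;
3. if $\pi=\rho^*$, the formulas $\exists y\,(\rho^*(x,y)\wedge\beta(y))$, where $\beta$ is a stub of $\rho$;
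4. if $\pi$ is a product, the blocks over a set containing the source, with the source free and all other variables existentially quantified.

Here a *block* over a set $Y$ of variables of the body is a conjunction of:

- all atoms of the body whose variables lie in $Y$;
- for each atom joining some $z\in Y$ to some $z'\notin Y$, written as $\rho(z,z')$ by reversing it if necessary, one stub $\beta(z)$ of $\rho$;
- at most one equation $z=c$ for each $z\in Y$.

A *probe* is a sentence with parameters of one of the following forms:

- $c=c'$, or $\pi(c,c')$ for a part $\pi$;
- the existential closure of a block;
- $\exists x\,(\beta(x)\wedge\alpha(x))$, where $\alpha$ is a stub of a part $\rho^*$ and $\beta$ is a stub of $\rho^-$.

The *type* of a nonempty tuple of worlds is the set of true probes with parameters from the tuple, each parameter being named by its position. By a type we always mean the type of some tuple in some structure. A type $\sigma$ determines the types of its subtuples, which we write as $\sigma|xz$ and so on. A type of pairs is *diagonal* if its two entries are equal.

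A stub or block with parameters from a $k$-tuple is specified by one of $O(k)$ choices at each node of the syntax tree and at each variable of a body. Hence there are $(2k)^{O(n)}$ probes, and
$$\text{the number of types of tuples of length at most } n+3 \text{ is at most } 2^{2^{O(n\log n)}}. \tag{1}$$

**Lemma 2.** *Let $K_0,K_1$ be structures whose set $X$ of common worlds is nonempty, and let $M$ be their union. Suppose that $K_0$ and $K_1$ satisfy the same probes with parameters in $X$. Then, for $i=0,1$, the structures $M$ and $K_i$ satisfy the same probes with parameters in $K_i$.*

*Proof.* We prove two statements by induction on the part $\pi$, for both values of $i$ and every stub $\alpha$ of $\pi$ with parameters in $K_i$.

- **(A)** If $u\in K_i$, then $M\models\alpha(u)$ iff $K_i\models\alpha(u)$.
- **(B)** If $u\notin K_i$ and $M\models\alpha(u)$, then there is a stub $\alpha'$ of $\pi$ with parameters in $X$ such that $K_{1-i}\models\alpha'(u)$ and $K_i\models\forall x\,(\alpha'(x)\to\alpha(x))$.

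Both are trivial for $x=c$. For non-basic parts, the implication from $K_i$ to $M$ in (A) follows by monotonicity from (A) for shorter parts, so we only prove its converse.

**Basic parts.** If an edge or a proposition on worlds of $K_i$ comes from $K_{1-i}$, then these worlds lie in $X$, and it also holds in $K_i$. This gives (A) for $a$, $\bar a$ and $p?$. For $(\neg\psi)?$ use (A) for $\psi?$. The cases $\varepsilon$ and $\mathsf U$ are trivial.

Statement (B) is vacuous for tests and $\varepsilon$. An edge between $u\notin K_i$ and $c\in K_i$ comes from $K_{1-i}$, so $c\in X$ and we take $\alpha'=\alpha$. For $\mathsf U$, take $\mathsf U(x,c')$ with any $c'\in X$.

**Unions.** The stub $\pi(x,c)$ is a disjunction of stubs of the operands, and all other stubs belong to an operand. Apply the induction hypothesis.

**Products.** The stub $\pi(x,c)$ is equivalent to the one given by the block over all variables, with an equation setting the target to $c$. So it suffices to consider a block $B$ over some $Y$, with parameters in $K_i$, satisfied in $M$ by an assignment $f$.

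Let $Y'=\{z\in Y\mid f(z)\notin K_i\}$. We form a block $B'$ over $Y'$. It contains the atoms inside $Y'$, which hold in $K_{1-i}$ by (A). Now consider an atom $\rho(z,z')$ with $z\in Y'$ and $z'\notin Y'$. If $z'\notin Y$, then $B$ contains a stub of $\rho$ at $z$. If $z'\in Y$, we view the atom as the stub $\rho(z,f(z'))$. In either case, we put into $B'$ the stub supplied by (B).

The block $B'$ has parameters in $X$, and $f$ satisfies it in $K_{1-i}$. Moreover, any assignment satisfying $B'$ in $K_i$, combined with $f$ on $Y\setminus Y'$, satisfies $B$ in $K_i$. This follows from (B) for the replaced conjuncts and from (A) for the conjuncts on $Y\setminus Y'$. No equation of $B$ concerns $Y'$.

If the source lies in $Y'$, then $B'$ gives the stub required by (B). In every case, the existential closure of $B'$ is a probe over $X$, and therefore holds in $K_i$. This gives (A) when the source is not in $Y'$. It also shows that the existential closure of $B$ holds in $K_i$.

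**Stars.** Let $\pi=\rho^*$ and $\alpha(x)=\exists y\,(\rho^*(x,y)\wedge\beta(y))$. Taking $\beta$ to be $y=c$ covers the stub $\pi(x,c)$. Let $u=u_0,\dots,u_m$ be a $\rho$-path in $M$ with $M\models\beta(u_m)$. We argue by induction on $m$.

Suppose that $u\notin K_i$. Let $u_0,\dots,u_l$ be the maximal initial segment outside $K_i$. By (A), it is a $\rho$-path in $K_{1-i}$. Apply (B) at $u_l$, to $\beta$ if $l=m$ and to $\rho(x,u_{l+1})$ otherwise. In the second case, $K_i\models\alpha(u_{l+1})$ by induction. Either way, we obtain a stub $\beta'$ of $\rho$ over $X$ that holds at $u_l$ in $K_{1-i}$ and implies $\alpha$ in $K_i$. Then $\alpha'=\exists y\,(\rho^*(x,y)\wedge\beta'(y))$ satisfies (B).

Suppose that $u\in K_i$. If $m=0$ or $u_1\in K_i$, use (A) for $\rho$ and induction. Otherwise, let $\alpha'$ be given by (B) for $\alpha$ at $u_1$, and let $\beta'$ be given by (B) for $\rho^-(x,u)$ at $u_1$. The probe $\exists x\,(\beta'(x)\wedge\alpha'(x))$ holds in $K_{1-i}$, hence in $K_i$. Its witness in $K_i$ is a $\rho$-successor of $u$ that satisfies $\alpha$. Thus $K_i\models\alpha(u)$.

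This completes the induction. By (A), probes true in $K_i$ are true in $M$. For the converse, only probes $\exists x\,(\beta(x)\wedge\alpha(x))$ remain to be considered. If the witness lies in $K_i$, apply (A). Otherwise, apply (B) to both stubs and transfer the resulting probe over $X$ from $K_{1-i}$ to $K_i$. ∎

Call $K$ *saturated* if the following holds for every nonempty tuple $\bar u$ of $K$. Whenever $\sigma$ is a type of tuples $\bar x\bar y$ and $\sigma|\bar x$ is the type of $\bar u$, there is a tuple $\bar u'$ of $K$ such that $\bar u\bar u'$ has type $\sigma$.

**Corollary 3.** *Every type is realized in a saturated structure.*

*Proof.* Start with a structure realizing the type. Given $\bar u$ and $\sigma$ as above, take a structure with a tuple $\bar v\bar v'$ of type $\sigma$. Since $\bar u$ and $\bar v$ satisfy the same equalities, we can rename worlds so that $\bar v=\bar u$ and no other world is shared. By Lemma 2, the union preserves all types and realizes $\sigma$ over $\bar u$.

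Unions of chains of type-preserving extensions also preserve types. This follows by induction on parts, because a witness for a product, a star or a probe involves finitely many worlds. We can therefore treat all pairs $(\bar u,\sigma)$ along a transfinite chain, and repeat this $\omega$ times. ∎

## 5 Interpolation

We now prove Theorem 1. Fix $\mathcal L$ and $\pi_0\sqsubseteq\pi_1$. We refer to $\pi_i$ as *side $i$*, and to the types defined from $\pi_i$ as *$i$-types*. Throughout, $j=1-i$.

On side 0, positive occurrences are called *existential* and negative ones *universal*. On side 1 the convention is reversed. Thus $\pi_0$ is an existential part of side 0, and $\pi_1$ is a universal part of side 1. A part may be both existential and universal.

Let $\Sigma_i$ be the set of symbols with an existential occurrence on side $i$ and a universal occurrence on side $j$. An $\mathcal L$-expression is *$i$-admissible* if its positive symbols lie in $\Sigma_i$ and its negative symbols lie in $\Sigma_j$. Item 2 of the theorem says that $\chi$ is $0$-admissible.

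### 5.1 Separating types

Let $t$ be an $i$-type and $s$ a $j$-type of single worlds. An $i$-admissible formula *separates* $t$ from $s$ if, in all structures, it is true at every world of type $t$ and false at every world of type $s$. Its negation then separates $s$ from $t$.

We maintain a set $Z$ of pairs consisting of a $0$-type and a $1$-type, each pair with a chosen separating formula. Pairs outside $Z$ are *compatible*. Let $\theta_t$ be the conjunction of the formulas separating $t$ from its partners in $Z$. It is $i$-admissible, and:

- **(S1)** $\theta_t$ holds at every world of type $t$.
- **(S2)** If $\theta_t$ holds at a world $v$, then $t$ is compatible with the $j$-type of $v$.

In Sections 5.3 and 5.4 we build, from the formulas $\theta$, finitely many *demands* for each $i$-type $t$. These are $i$-admissible formulas that hold at every world of type $t$.

Start with $Z=\emptyset$. If $t$ and $s$ are compatible and some demand of $t$ separates $t$ from $s$, add the pair to $Z$ with that formula, and rebuild the formulas $\theta$ and the demands. There are finitely many pairs, so this process stops. We work with its final stage, at which also:

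- **(S3)** If $t$ and $s$ are compatible, then each demand of $t$ holds at some world of type $s$, in some structure.

### 5.2 The joint structure

For $i=0,1$, let $K_i$ be a structure saturated for $i$-types. We define a structure $M$.

Its worlds are the pairs $(u_0,u_1)\in K_0\times K_1$ such that the $0$-type of $u_0$ is compatible with the $1$-type of $u_1$. If $\mathcal L$ lacks $\mathsf U$, we add all pairs $(u_0,*)$ and $(*,u_1)$, where $*$ marks an undefined coordinate. We write $g_i$ for the $i$-th coordinate of a world $g$. When a side $i$ is fixed, we list its coordinate first.

Side $i$ *sees* a tuple of worlds if some entry has a defined $i$-th coordinate. For forward dialects, we require this of the first entry.

Let $R$ be a symbol. Side $i$ *objects* to the fact $R(\bar g)$ if

- $R$ has a universal occurrence on side $i$,
- side $i$ sees $\bar g$, and
- some $i$-th coordinate of $\bar g$ is undefined, or these coordinates do not satisfy $R$ in $K_i$.

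A fact holds in $M$ iff neither side objects to it.

**Lemma 4.** *The following hold for $i=0,1$.*

- **(∀)** *If $\pi$ is a universal part of side $i$, $M\models\pi(g,g')$, and side $i$ sees $(g,g')$, then $g_i,g'_i$ are defined and $K_i\models\pi(g_i,g'_i)$.*
- **(∃)** *If $\psi?$ is an existential part of side $i$, $g_i$ is defined, and $K_i\models\psi(g_i)$, then $M\models\psi(g)$.*

The proof is by simultaneous induction on the length of the part. We give the step for (∀) here.

For $a$, $\bar a$ and $p?$, it is the definition of $M$, and $\varepsilon$ is trivial. If $\mathsf U$ occurs, all coordinates are defined. For $(\neg\psi)?$, use the contrapositive of (∃) for $\psi?$. Unions are immediate.

For a star or a product, apply the induction hypothesis along a witnessing path or assignment. Definedness of the $i$-th coordinate spreads to the whole witness, because bodies are connected. In a forward dialect, it spreads because every variable of a body is reachable from the source along directed atoms. The $i$-th coordinates then form a witness in $K_i$.

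The step for (∃) depends on the demands. We give it in the next two subsections, where Claims 6 and 8 join the induction.

### 5.3 Dialects with converse or the universal program

Fix a side $i$. Let $W=\mathsf U$ if $\mathcal L$ has $\mathsf U$, and otherwise let
$$W=\Big(\bigcup_{a\in\Sigma_i}(a\cup\bar a)\Big)^{*}.$$

A *coloured type* is an $i$-type whose positions are marked *visible* or *hidden*, with equal entries marked alike. If $\mathcal L$ has $\mathsf U$, all positions must be visible.

For an existential part $\pi$ of side $i$ and a coloured type $\tau$ of pairs $(x,y)$, we define a program $\pi^\tau$. It describes what the other side can observe of a witness for $\pi$.

If $\tau$ does not contain $\pi(x,y)$, let $\pi^\tau=0$. Otherwise, let
$$\pi^\tau=\theta_{\tau|x}?\circ\kappa\circ\theta_{\tau|y}?,$$
where the test is omitted at a hidden position, and $\kappa$ is as follows.

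- For $\varepsilon$ and $(\neg\psi)?$, it is $\varepsilon$.
- For $p?$, it is $p?$ if $p\in\Sigma_i$ and the positions are visible, and $\varepsilon$ otherwise.
- For $a$ or $\bar a$ with $a\in\Sigma_i$, it is $\pi$ if both positions are visible, $W$ if both are hidden, and $0$ otherwise.
- For $a$ or $\bar a$ with $a\notin\Sigma_i$, and for $\mathsf U$, it is $W$.
- For $\rho_1\cup\rho_2$, it is $\rho_1^\tau\cup\rho_2^\tau$.
- For a product, it is a union over the coloured types $\sigma$ of the variables of the body that restrict to $\tau$ on the source and target. The summand for $\sigma$ is the same product, with the program of each atom $\rho(z,z')$ replaced by $\rho^{\sigma|zz'}$.
- For $\rho^*$, form an automaton whose states are the coloured types of pairs. Each coloured type $\sigma$ of triples $(z,z',y)$ that contains $\rho(z,z')$ and $\rho^*(z',y)$ gives a transition from $\sigma|zy$ to $\sigma|z'y$, labelled $\rho^{\sigma|zz'}$. Then $\kappa$ is the expression for the paths from $\tau$ to a diagonal state.

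These programs belong to $\mathcal L$, since products keep their shape, and they are $i$-admissible.

The *demands* of $t$ are the formulas $\langle(\psi?)^\tau\rangle$, where $\psi?$ is an existential part that is true in $t$, and $\tau$ is the visible diagonal type with entries of type $t$. They hold at every world of type $t$ by the next claim, which uses only (S1).

**Claim 5.** *Let $N$ be a structure and $V$ a class of the equivalence relation $W$ on $N$. Colour the worlds of $V$ visible and the others hidden, and let $r\colon N\to V$ be any map that is the identity on $V$. If $N\models\pi(v,v')$ and $(v,v')$ has coloured type $\tau$, then $N\models\pi^\tau(r(v),r(v'))$.*

*Proof.* We use induction on $\pi$. The tests $\theta$ hold by (S1). An edge with a symbol in $\Sigma_i$ has both ends or neither end in $V$, and $W$ relates any two worlds of $V$. This settles the basic parts. Unions are immediate.

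For a product, choose as $\sigma$ the coloured type of a satisfying assignment. For a star with witnessing path $v_0,\dots,v_m$, use the transitions given by the coloured types of the triples $(v_{l-1},v_l,v')$. ∎

**Claim 6.** *Let $N\models\pi^\tau(v,v')$ in some structure $N$. Let $(u,u')$ in $K_i$ have type $\tau$, and let $(w,w')$ in $K_j$ have the $j$-type of $(v,v')$. Put $g=(u,w)$ if the first position of $\tau$ is visible, and $g=(u,*)$ otherwise. Define $g'$ likewise. Then $g,g'$ are worlds of $M$ and $M\models\pi(g,g')$.*

*Proof.* They are worlds of $M$ by the tests $\theta$ and (S2). Since $\pi^\tau$ is not empty, $\tau$ contains $\pi(x,y)$, so $K_i\models\pi(u,u')$.

**Basic parts.** The case $\mathsf U$ is trivial. For $\varepsilon$ and for tests, we have $u=u'$ and $v=v'$, hence $w=w'$ and $g=g'$. For $(\neg\psi)?$, statement (∀) for $\psi?$ then shows that $M\not\models\psi(g)$.

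For a proposition or an edge, side $i$ does not object, because the fact holds in $K_i$. Side $j$ could object only if the symbol lies in $\Sigma_i$ and some position is visible. In that case, the definition of $\kappa$ ensures that all positions are visible and that the fact holds in $N$. The $j$-type records this fact, so it holds in $K_j$ as well.

**Unions.** Apply the induction hypothesis.

**Products.** Take a type $\sigma$ and an assignment in $N$ that witness $\pi^\tau(v,v')$. By saturation, extend $(u,u')$ to an assignment of type $\sigma$ in $K_i$. Likewise, extend $(w,w')$ to an assignment in $K_j$ with the $j$-type of the assignment in $N$. Pair the two assignments, putting $*$ as the second coordinate of each hidden variable. By the induction hypothesis, this satisfies every atom of the body in $M$.

**Stars.** Take a path $v=v_0,\dots,v_m=v'$ in $N$ that follows transitions $\sigma_1,\dots,\sigma_m$ from $\tau$ to a diagonal state. Starting from $u_0=u$, choose $u_l$ by saturation so that $(u_{l-1},u_l,u')$ has type $\sigma_l$. As the last state is diagonal, $u_m=u'$ and their colours agree.

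Choose also $w_0=w,w_1,\dots,w_m=w'$ in $K_j$ with the $j$-type of $v_0,\dots,v_m$. Pairing the two sequences as above gives a $\rho$-path from $g$ to $g'$, by the induction hypothesis. ∎

*The step for* (∃). Let $K_i\models\psi(u)$, where $u=g_i$.

Suppose first that $g=(u,w)$. By (S3), some structure $N$ satisfies $(\psi?)^\tau(v,v')$, where $v$ has the $j$-type of $w$ and $\tau$ is the visible type of $(u,u)$. Choose $w'$ by saturation so that $(w,w')$ has the $j$-type of $(v,v')$. Claim 6 gives $M\models\psi(g)$.

Suppose now that $g=(u,*)$. The map $u'\mapsto(u',*)$ is a homomorphism from $K_i$ to $M$. By (∀), it preserves the maximal negated subformulas of $\psi$. All constructs other than negation are preserved by homomorphisms, so $M\models\psi(g)$. This proves Lemma 4 for these dialects.

*The interpolant.* Take $i=0$, and let $\chi$ be the union of the programs $\pi_0^\tau$ over the coloured types $\tau$ whose first position is visible.

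Suppose that $N\models\pi_0^\tau(v,v')$ for such a $\tau$. By Corollary 3, choose $K_0$ realizing $\tau$ and $K_1$ realizing the $1$-type of $(v,v')$. Claim 6 gives $M\models\pi_0(g,g')$. Since $\pi_0\sqsubseteq\pi_1$, we get $M\models\pi_1(g,g')$. By (∀), the coordinate $g'_1$ is defined and $K_1\models\pi_1(g_1,g'_1)$. Thus the second position of $\tau$ is also visible, and $N\models\pi_1(v,v')$. In particular, $\chi\sqsubseteq\pi_1$.

Now suppose that $N\models\pi_0(v,v')$, and apply Claim 5 with $V$ the class of $v$. We obtain $N\models\pi_0^\tau(v,r(v'))$, with the first position of $\tau$ visible. As just shown, the second position is then visible too, so $r(v')=v'$. Hence $\pi_0\sqsubseteq\chi$.

### 5.4 Forward dialects

Assume for now that $\mathcal L$ has loops or intersection. In the latter case, $\mathrm{loop}(\pi)$ can be written as $\langle\pi\cap\varepsilon\rangle$.

The program $W$ is no longer available. Instead, we follow each branch of a witness only until it takes an edge outside $\Sigma_i$. Types are now uncoloured. For an existential part $\pi$ of side $i$ and an $i$-type $\tau$ of pairs $(x,y)$, we define a program $\pi^\tau$ and an *escape formula* $e(\pi,\tau)$. The formula covers the witnesses in which no branch reaches the target within $\Sigma_i$.

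If $\tau$ does not contain $\pi(x,y)$, the two expressions are $0$ and $\bot$. Otherwise, if $\tau$ is diagonal, they are $\theta_{\tau|y}?$ and $\bot$. In the remaining case, $\pi$ is neither a test nor $\varepsilon$, and we use the following table.

| $\pi$ | $\pi^\tau$ | $e(\pi,\tau)$ |
|---|---|---|
| $a\in\Sigma_i$ | $a\circ\theta_{\tau\vert y}?$ | $\bot$ |
| $a\notin\Sigma_i$ | $0$ | $\top$ |
| $\rho_1\cup\rho_2$ | $r_1\cup r_2$ | $e_1\vee e_2$ |
| $\rho_1\cap\rho_2$ | $(r_1\cap r_2)\cup(e_1?\circ r_2)\cup(e_2?\circ r_1)$ | $e_1\wedge e_2$ |
| $\rho_1\circ\rho_2$ | $\bigcup_\sigma r_1\circ r_2$ | $\bigvee_\sigma\big(e_1\vee\langle r_1\circ e_2?\rangle\big)$ |
| $\rho^*$ | $\bigcup_{\tau'\text{ diagonal}}P_{\tau,\tau'}$ | $\bigvee_\sigma\langle P_{\tau,\sigma\vert zy}\circ e(\rho,\sigma\vert zz')?\rangle$ |

The table is read as follows.

- For union and intersection, $r_k$ and $e_k$ are the program and the formula for $(\rho_k,\tau)$.
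- For composition, $\sigma$ ranges over the types of triples $(x,z,y)$ that restrict to $\tau$ and contain $\rho_1(x,z)$ and $\rho_2(z,y)$. Here $r_1,e_1$ belong to $(\rho_1,\sigma|xz)$, and $r_2,e_2$ belong to $(\rho_2,\sigma|zy)$.
- For the star, we use the automaton of Section 5.3, without colours and with the new programs as labels. The expression $P_{\tau,\tau'}$ describes its paths from $\tau$ to $\tau'$, and $\sigma$ ranges over its transitions.

By induction, $\pi^\tau(v,v')$ implies that $\theta_{\tau|y}$ holds at $v'$.

The *demands* of $t$ come from the existential parts $\pi$ such that $t$ contains $\pi(x,x)$. They are:

- $p$, if $\pi=p?$ and $p\in\Sigma_i$;
- $\mathrm{loop}(a)$, if $\pi=a\in\Sigma_i$;
- $\mathrm{loop}(r)\vee e$, if $\pi$ is a composition, where $r$ and $e$ result from applying the composition row of the table to the diagonal type over $t$;
- $\bigvee_\tau\big(\langle\rho^\tau\rangle\vee e(\rho,\tau)\big)$, over all $\tau$ with $\tau|x=t$, if $\pi=\langle\rho\rangle?$.

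All these expressions are $i$-admissible.

**Claim 7.** *If $N\models\pi(v,v')$ and $(v,v')$ has type $\tau$, then $N\models\pi^\tau(v,v')$ or $N\models e(\pi,\tau)(v)$. Each demand of $t$ holds at every world of type $t$.*

*Proof.* We use induction on $\pi$. Diagonal types and atomic programs follow from (S1), and unions are immediate. For an intersection, the table lists the four combinations of outcomes for the operands.

For a composition or a star, take the types of the triples along a witnessing path. If every step satisfies its program, then $\pi^\tau(v,v')$ holds. Otherwise, the first step that does not satisfy its program satisfies its escape formula, and this gives $e(\pi,\tau)$ at $v$.

The argument for compositions also applies when $v=v'$. The statement about demands follows. ∎

**Claim 8.** *Let $g,g'$ be worlds of $M$ with $i$-th coordinates $u,u'$, and let $\tau$ be the type of $(u,u')$. Let $\pi$ be an existential part of side $i$ with $K_i\models\pi(u,u')$. Then $M\models\pi(g,g')$ in each of the following cases:*

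1. *$g=g'$;*
2. *$g_j$ is undefined and $u\neq u'$;*
3. *$g_j$ has the $j$-type of a world $v$ that satisfies $e(\pi,\tau)$ in some structure $N$;*
4. *$(g_j,g'_j)$ has the $j$-type of a pair $(v,v')$ that satisfies $\pi^\tau$ in some structure $N$.*

*Proof.* For $m\in K_i$, let $\hat m=g'$ if $m=u'$, and $\hat m=(m,*)$ otherwise. Cases 1 and 2 for a part $\rho$ imply
$$K_i\models\rho(m,u')\ \Longrightarrow\ M\models\rho(\hat m,g'). \tag{2}$$
In all four cases, unions and intersections follow directly from the induction hypothesis. For the mixed summands of an intersection, case 4 uses case 3 for one operand. We treat the other parts.

**Case 2.** For an edge, side $i$ does not object and side $j$ does not see it. For a composition with middle world $m$ in $K_i$, use the middle world $g$ if $m=u$, and $\hat m$ otherwise. Cases 1 and 2 apply to the two factors. For a star, take a witnessing path without repeated worlds, replace each inner world $m$ by $(m,*)$, and apply case 2 to each step.

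Case 1 is trivial for stars, so (2) is now available for $\pi$ itself when $\pi$ is a star.

**Case 3.** For $a\notin\Sigma_i$, neither side objects.

For a composition, take the type $\sigma$ of a true disjunct, and choose $m$ so that $(u,m,u')$ has type $\sigma$. If $e_1$ holds at $v$, use the middle world $\hat m$, with case 3 for $\rho_1$ and (2) for $\rho_2$. Otherwise, $r_1(v,v'')$ and $e_2(v'')$ hold for some $v''$. Choose $w$ so that $(g_j,w)$ has the $j$-type of $(v,v'')$. By (S2), $(m,w)$ is a world of $M$. Use it as the middle world, with case 4 for $\rho_1$ and case 3 for $\rho_2$.

For $\pi=\rho^*$, take a true disjunct, given by a transition $\sigma$. Realize the path for $P_{\tau,\sigma|zy}$ in $K_i$ and $K_j$ as in Claim 6. By (S2) and case 4 for $\rho$, this gives a $\rho$-path in $M$ from $g$ to some $g''$ such that $(g''_i,u')$ has type $\sigma|zy$. Choose $m$ so that $(g''_i,m,u')$ has type $\sigma$. Then $\rho(g'',\hat m)$ holds by case 3, and $\pi(\hat m,g')$ holds by (2).

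**Case 4, for non-diagonal $\tau$.** Edges, compositions and stars are handled as in Claim 6, with all positions visible. The paired worlds belong to $M$ by (S2).

**Case 1.** The part $\varepsilon$ is trivial. For $(\neg\psi)?$ use (∀) for $\psi?$, and for $\mathrm{loop}(\rho)?$ use case 1 for $\rho$.

For $p?$ or $a$, side $i$ does not object. If the symbol lies in $\Sigma_i$ and $g_j$ is defined, then by (S3) the demand $p$ or $\mathrm{loop}(a)$ holds at a world with the $j$-type of $g_j$. It therefore holds at $g_j$, and side $j$ does not object either.

Let $\pi$ be a composition or of the form $\langle\rho\rangle?$. If $g_j$ is undefined, take a witness $m$ in $K_i$ for the variable $z$ of the body. Then $(m,*)$ is a witness in $M$, by cases 1 and 2.

If $g_j$ is defined, (S3) gives a world $v$ with the $j$-type of $g_j$ that satisfies the demand. For a composition, the arguments of cases 3 and 4 apply, since they did not use $u\ne u'$. For $\langle\rho\rangle?$, take a true disjunct, with type $\tau'$, and choose $m$ so that $(u,m)$ has type $\tau'$. If $e(\rho,\tau')$ holds at $v$, case 3 gives $\rho(g,(m,*))$. If $\rho^{\tau'}(v,v')$ holds, choose $w$ so that $(g_j,w)$ has the $j$-type of $(v,v')$. Then (S2) and case 4 give $\rho(g,(m,w))$.

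**Case 4, for diagonal $\tau$.** Here $u=u'$ and $v=v'$, so $g=g'$ and case 1 applies. ∎

Case 1 includes (∃), so Lemma 4 holds for these dialects too.

*The interpolant.* Take $i=0$ and let
$$\chi=\bigcup_\tau\ \theta_{\tau|x}?\circ\pi_0^\tau .$$

Suppose that $(v,v')$ satisfies the summand for $\tau$ in a structure $N$. Choose $K_0$ with a pair $(u,u')$ of type $\tau$, and $K_1$ with a pair $(w,w')$ of the $1$-type of $(v,v')$. By (S2), $(u,w)$ and $(u',w')$ are worlds of $M$. By case 4 they are related by $\pi_0$, and hence by $\pi_1$. Then (∀) gives $K_1\models\pi_1(w,w')$, so $N\models\pi_1(v,v')$. Thus $\chi\sqsubseteq\pi_1$.

Now suppose that $N\models\pi_0(v,v')$, let $\tau$ be the $0$-type of $(v,v')$, and choose $K_0,K_1$ in the same way. The pair $g=(u,w)$ is a world of $M$ by (S1) and (S2). If $e(\pi_0,\tau)$ held at $v$, case 3 would show that $\pi_0$, and hence $\pi_1$, relates $g$ to $(u',*)$. This contradicts (∀). Claim 7 therefore gives $N\models\chi(v,v')$.

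*Plain PDL.* First take an interpolant $\chi$ in PDL with loops. On acyclic structures, $\mathrm{loop}(\rho)$ is equivalent to $\langle\rho'\rangle$, where $\rho'$ results from replacing the atomic programs of $\rho$ outside tests by $0$. Applying this replacement throughout yields a PDL program $\chi'$. It satisfies item 2 of the theorem, and has at most a constant factor more subexpressions than $\chi$.

The inclusions $\pi_0\sqsubseteq\chi'\sqsubseteq\pi_1$ hold on acyclic structures. For any structure $K$, consider the acyclic structure on $K\times\mathbb N$ in which $(u,l)$ carries the propositions of $u$, and each edge from $u$ to $u'$ gives edges from $(u,l)$ to $(u',l+1)$. By induction, a PDL formula holds at $u$ iff it holds at $(u,l)$, and a PDL program relates $u$ to $u'$ iff it relates $(u,l)$ to some $(u',l')$. The inclusions therefore hold in $K$.

### 5.5 Size

Let $T$ bound the number of coloured or uncoloured types used above. By (1), we can take $T=2^{2^{O(n\log n)}}$.

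The process of Section 5.1 has at most $T^2$ rounds. In each round, every part and type contributes one union over types, or the path expressions of one automaton with at most $T$ states and $T$ transitions. Each round thus adds $(nT)^{O(1)}$ distinct subexpressions, and so does the definition of $\chi$. This completes the proof of Theorem 1. ∎

## 6 Definability

A *model* of a formula $\varphi$ is a structure in which $\varphi$ holds at every world. A set $\Sigma$ of symbols *determines* a program $\pi$ under $\varphi$ if any two models of $\varphi$ that have the same worlds and agree on $\Sigma$ also agree on $\pi$.

**Corollary 9.** *Let $\varphi$ and $\pi$ belong to a dialect $\mathcal L$. Suppose that $\mathcal L$ has $\mathsf U$, or that $\Sigma$ contains all atomic programs of $\varphi$ and $\pi$. If $\Sigma$ determines $\pi$ under $\varphi$, then some $\mathcal L$-program over $\Sigma$ is equivalent to $\pi$ in all models of $\varphi$. The same holds for formulas in place of $\pi$.*

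*Proof.* Let $W=\mathsf U$ if it is available. Otherwise, let $W$ be the star of the union of the atomic programs of $\varphi$ and $\pi$, together with their converses if $\mathcal L$ has converse. Evaluating $\varphi$ or $\pi$ from a world depends only on the substructure reachable from it by $W$.

Write $\Box\psi$ for $\neg\langle W\circ(\neg\psi)?\rangle$. Obtain $\varphi',\pi'$ by replacing the symbols outside $\Sigma$ with fresh copies. Determinacy, applied to reachable substructures, gives
$$(\Box\varphi)?\circ\pi\ \sqsubseteq\ \pi'\cup\big((\neg\Box\varphi')?\circ W\big).$$
Let $\chi$ be an interpolant, which uses only symbols of $\Sigma$. In a model of $\varphi$, interpret each fresh copy like its original. Both sides then equal $\pi$, and so does $\chi$. For a formula $\psi$, apply this to $\psi?$ and take $\langle\chi\rangle$. ∎

We next allow relations of any arity. The formulas of UNTC [6] are built from relational atoms and equalities by $\wedge$, $\vee$, $\exists$, negation of formulas with at most one free variable, and transitive closure $[\mathrm{TC}_{u,v}\,\varphi](x,y)$, where $\varphi$ has no free variables other than $u,v$.

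**Theorem 10.** *Let $\varphi_0(\bar x)\to\varphi_1(\bar x)$ be a valid implication between UNTC formulas. It has an interpolant in UNTC in which every relation symbol occurs positively (resp. negatively) only if it does so in both $\varphi_0$ and $\varphi_1$.*

*Proof.* We may assume that $\bar x$ is nonempty. For sentences, add a dummy variable and quantify it existentially in the interpolant.

As in [6], allow relational atoms $R(\bar z)$ in the conjunctive programs of UCPDL⁺. Every UNTC formula is then equivalent to a finite union of expressions $C[\bar x]$, which are conjunctive programs with $\bar x$ in place of the source and target. To see this, pass recursively to disjunctive normal form. Write negations as tests, equalities as $\varepsilon$ and transitive closures with stars, and use $\mathsf U$ to make the atoms connected. This translation preserves signs, and so does the evident translation back. Add an atom $\varepsilon(z,z)$ for each variable of each $C$.

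The proofs of Sections 4 and 5.1–5.3 now apply with three additions.

*Blocks and probes.* A block over $Y$ also contains each relational atom meeting $Y$, with its variables outside $Y$ replaced by parameters. The facts $R(\bar c)$ are probes. In the product case of Lemma 2, a relational fact with an entry outside $K_i$ comes from $K_{1-i}$. Its entries in $K_i$ therefore lie in $X$, and serve as parameters of $B'$. A fact with all entries in $K_i$ holds in $K_i$, by the argument given for edges.

*The programs $\pi^\tau$.* All positions are visible. In the product clause, use only types $\sigma$ that contain all relational atoms of the body. Keep such an atom if its symbol lies in $\Sigma_i$, and otherwise replace it by $\mathsf U$-atoms between its variables. The definition of $M$ makes sense for every arity. In (∀) and in Claims 5 and 6, relational atoms are handled like edges.

*Outermost expressions.* Treat each $C[\bar x]$ as a product, with $\tau$ a type of $\bar x$. Its truth at a tuple is recorded by a probe, namely the closure of a full block with equations for $\bar x$. The product and union cases of (∀) and of Claims 5 and 6 do not depend on the number of distinguished variables, and neither does the final argument of Section 5.3.

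The resulting interpolant is a union of expressions $C[\bar x]$, which we translate back into UNTC. ∎

## 7 Lower bounds

Consider the game in which two players alternately move along $a$-edges, and a player who cannot move loses. Let
$$\mathrm{game}(p)=\big(p\leftrightarrow\langle a\circ(\neg p)?\rangle\big),\qquad \Box\psi=\neg\langle a^*\circ(\neg\psi)?\rangle .$$
If no infinite $a$-path starts at a world satisfying $\Box\,\mathrm{game}(p)$, then by well-founded induction $p$ holds there iff the player to move wins.

Define finite trees $A_m,B_m$, with $a$-edges directed away from the root. The tree $B_0$ is a single world, and $A_0$ is a root with one child. The root of $B_{m+1}$ has the single subtree $A_m$, and the root of $A_{m+1}$ has the subtrees $A_m$ and $B_m$. The player to move wins at the root of $A_m$ and loses at the root of $B_m$. The tree $A_m$ has $m+2$ levels.

**Lemma 11.** *A formula of any dialect that is true at the root of $A_m$ and false at the root of $B_m$ has at least $m$ nested negations.*

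*Proof.* A *$0$-map* between trees is a homomorphism that preserves the root. A *$(d+1)$-map* is a $0$-map $f$ such that, for each world $v$, some $d$-map in the opposite direction sends $f(v)$ to $v$. Every $(d+1)$-map is a $d$-map, and identities are $d$-maps for all $d$.

By induction, $d$-maps preserve all expressions with at most $d$ nested negations. Indeed, homomorphisms preserve the other constructs, and the maps in the opposite direction handle negation.

Let $f\colon T\to T'$ preserve the root and send each immediate subtree of $T$ into an immediate subtree of $T'$ by a $d$-map. If $d>0$, suppose also that each immediate subtree of $T'$ has a $(d-1)$-map into an immediate subtree of $T$. We show by induction on $d$ that $f$ is a $d$-map.

This is clear for $d=0$. For $d>0$ and a world $v$, define a root-preserving map back as follows. If $v$ is not the root, map the immediate subtree containing $f(v)$ by a $(d-1)$-map that returns $f(v)$ to $v$. Map all other immediate subtrees by the assumed $(d-1)$-maps. The result is a $(d-1)$-map by induction, with $f$ supplying the maps required in the other direction.

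Now $B_0$ has a $0$-map into $A_0$. If $B_m$ has an $m$-map into $A_m$, the criterion shows that the inclusion of $B_{m+1}$ into $A_{m+1}$ is an $(m+1)$-map. So $B_m$ has an $m$-map into $A_m$ for every $m$. The negation of the given formula is not preserved by this map, and therefore has more than $m$ nested negations. ∎

In the next theorem, interpolants are only required to use common symbols, and they may belong to any dialect.

**Theorem 12.**

1. *For each $n\ge1$, there is a valid implication between IPDL formulas of length $O(n^2)$ all of whose interpolants have at least $2^{2^n}$ distinct subexpressions.*
2. *There is an implication in PDL with loops that is valid over finite structures but has no interpolant over finite structures.*
3. *There is a PDL formula $\varphi$ over $\{a,p\}$ with no uniform interpolant: no consequence of $\varphi$ over $\{a\}$ implies all PDL consequences of $\varphi$ that avoid $p$.*

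*Proof.* Let
$$\varphi=p\wedge\Box\,\mathrm{game}(p),\qquad \psi=\big(\Box\,\mathrm{game}(q)\to q\big).$$
The implication $\varphi\to\psi$ holds at every world from which no infinite $a$-path starts. Marking the winning positions makes $\varphi$ true at the root of $A_m$, and $\psi$ false at the root of $B_m$.

**Item 1.** We bound the length of paths by a counter with $2^n$ bits. Use propositions $s_1,\dots,s_n$ for an address, $b$ for a bit and $c$ for a carry. Let the formula $\zeta$ say that the address is $0$, and put $d=(a\circ(\neg\zeta)?)^*$. Define
$$\mathrm{next}=(d\circ a\circ\zeta?\circ d)\ \cap\ \bigcap_{k=1}^{n}\Big((s_k?\circ a^*\circ s_k?)\cup\big((\neg s_k)?\circ a^*\circ(\neg s_k)?\big)\Big).$$
Let $\gamma_n$ be a formula of length $O(n^2)$ stating the following of the current world.

- Each $a$-successor has the next address modulo $2^n$.
- If the address is $0$, then $c$ holds.
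- Each $a$-successor with a nonzero address satisfies $c$ iff the current world satisfies $b\wedge c$.
- If the address is $2^n-1$, then $b\wedge c$ fails.
- Each $\mathrm{next}$-successor satisfies $b$ iff exactly one of $b,c$ holds at the current world.

Along any $a$-path from a world satisfying $\Box\gamma_n$, consecutive complete blocks of addresses encode consecutive numbers below $2^{2^n}$, without overflow. So there is no infinite path, and $(\varphi\wedge\Box\gamma_n)\to\psi$ is valid.

Conversely, a tree with at most $2^n(2^{2^n}-1)$ levels can be labelled level by level so that $\gamma_n$ holds everywhere. Under this labelling, $\mathrm{next}$ relates a world exactly to its descendants $2^n$ levels below. This applies to $A_m$ for $m=2^{2^n}$.

An interpolant uses only the symbol $a$. It is thus true at the root of $A_m$ and false at the root of $B_m$. By Lemma 11, it has at least $m$ nested negations, and hence at least $m$ distinct subexpressions.

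**Item 2.** In a finite structure, every infinite path contains a cycle. So
$$\big(\varphi\wedge\Box\neg\mathrm{loop}(a\circ a^*)\big)\to\psi$$
is valid over finite structures. An interpolant would be true at the root of $A_m$ and false at the root of $B_m$ for all $m$, contradicting Lemma 11.

**Item 3.** For every $l$, the formula $\varphi$ implies $\langle a^l\rangle\vee\psi$, where $a^l$ is the $l$-fold composition of $a$. A formula over $\{a\}$ that follows from $\varphi$ and implies all these formulas would again contradict Lemma 11. ∎

## 8 Conclusions

We have shown that the logics of the CPDL⁺ family, from PDL up to UNTC, have Lyndon interpolation and the corresponding definability properties. For the dialects that can express intersection, doubly exponentially many subexpressions are both sufficient and, in the worst case, necessary.

Two questions remain open. The first is whether interpolants can be computed in doubly exponential time: we bound their size, but compute them only by search. The second is whether guarded negation transitive closure logic [7] has interpolation. There, a guard used by only one side can license recursion on tuples that are unguarded in the common vocabulary, so our treatment of the star does not carry over directly.
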